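\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\gotha}{{\mathfrak a}}
\newcommand{\gothm}{{\mathfrak m}}
\newcommand{\gothn}{{\mathfrak n}}
\newcommand{\Liegl}{\mathfrak{gl}}
\newcommand{\Liesl}{\mathfrak{sl}}
\newcommand{\Liesp}{\mathfrak{sp}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\GIT}{/\!\!/}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
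\DeclareMathOperator{\Bild}{Im}
\DeclareMathOperator{\ob}{ob}

\begin{document}

\title{O'Grady's singularity and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehn and Sorger proved that a single blow-up, centred at the reduced
singular locus, symplectically resolves the moduli space $M_{2v}$ of
sheaves on a K3 or abelian surface when $\langle v,v\rangle=2$. We
give a short proof. Cramer's rule in dimension three shows that the
higher terms of the Kuranishi map can be removed by a change of
coordinates. Neither a formality theorem nor the deformation theory of
the singularity is needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{O'Grady's resolution}

Two of the known deformation types of irreducible holomorphic
symplectic manifolds lie outside Beauville's series \cite{B}. O'Grady
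\cite{OG1,OG2} found both by desingularising moduli spaces of sheaves
on a surface. The stable locus of such a space is smooth and carries
Mukai's symplectic form \cite{Mukai}, and the problem is to modify the
space along the remaining points so that the form stays
non-degenerate. O'Grady needed three birational modifications. Lehn
and Sorger \cite{LS} discovered that one blow-up is enough. The purpose
of this note is to give an elementary proof of their theorem.

Let $X$ be a complex projective K3 or abelian surface with an ample
divisor $H$. We write $M_w$ for the moduli scheme of $H$-semistable
sheaves with Mukai vector $w\in H^{\mathrm{even}}(X,\IZ)$.

\begin{theorem}[Lehn--Sorger]\label{th:main}---
Suppose that $v$ is primitive, that $\langle v,v\rangle=2$ and that
$H$ is $2v$-generic. Let $\pi:\tM\to M=M_{2v}$ be the blow-up of the
reduced singular locus. Then $\pi$ is a symplectic resolution: $\tM$
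is smooth, and Mukai's form extends to a holomorphic symplectic form
on $\tM$.
\end{theorem}

Genericity is used only through the following property
\cite[2.4]{KLS}: the direct summands of a polystable sheaf with Mukai
vector $2v$ have their Mukai vectors in $\IQ v$. As $v$ is primitive,
a non-stable point of $M$ is therefore represented by a sum
$F_1\oplus F_2$ of two stable sheaves with Mukai vector $v$.

The difficult step is to identify the germ of $M$ at $[F\oplus F]$
with that of $\IC^4\times Z$, where $Z$ is a nilpotent orbit closure
in $\Liesp_4$. Two methods are available in the literature. Lehn and
Sorger compute the tangent cone, prove that the deformation module
$T^1_Z$ is pure, and use this to trivialise the degeneration of the
germ to its cone. The other method derives the quadraticity of the
deformation space of a polystable sheaf $E$ from the formality of
$R\mathrm{Hom}(E,E)$. It was introduced by Kaledin and Lehn \cite{KL}
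and developed for K3 surfaces, by means of twistor families and
Fourier--Mukai transforms, in \cite{Zhang,Yoshioka,BZ}. Bandiera,
Manetti and Meazzini \cite{BMM} gave a proof through $L_\infty$
minimal models of DG Lie algebras with a cyclic pairing, which also
covers abelian surfaces; see \cite{Davison,AS} for further
generalisations. Both purity and formality say more than Theorem
\ref{th:main} requires, and we neither use nor reprove them.

Our argument runs as follows. In Section \ref{sec:model} we compute
the blow-up of $Z$ as the closure of a graph. Section
\ref{sec:rigidity} contains the main point. By Cramer's rule, every
equivariant map that vanishes on diagonal matrices lies in the image
of the differential of $\mu=[A_1,A_2]+[A_3,A_4]$. Perturbations of
$\mu$ by such maps can thus be removed as in the formal Morse lemma
(Theorem \ref{th:morse}). In Section \ref{sec:local} we apply this to
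the Kuranishi map, which vanishes on diagonal matrices because stable
sheaves are unobstructed. The generic singularities of $M$ are treated
at the same time. Section \ref{sec:form} extends the symplectic form.
The appendix recalls how an equivariant Kuranishi map is obtained from
Luna's slice theorem and the obstruction theory of sheaves. Besides
these two tools and Mukai's theorem, we quote only Artin's
approximation theorem and classical facts on minors and vector
invariants.

Several ingredients are borrowed. The insight that vanishing on
diagonal matrices is the relevant property is due to Lehn and Sorger,
who prove it for a specially constructed Kuranishi map
\cite[Prop.~4.2]{LS}. The description of $\mu^{-1}(0)$ and of its
quotient follows \cite[1.4--1.5]{OG1} and \cite[\S4]{KL}. The form is
extended as in \cite{B,OG1,LS}. Removing higher terms degree by degree
is a standard device, used for the relations of Calabi--Yau algebras
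in \cite{VdB,BGV}. What we add is the observation that, if one works
before taking the quotient, Lemma \ref{lem:cramer} is all that this
device needs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The affine model and its blow-up}\label{sec:model}

Let $(V,\omega)$ be a symplectic vector space of dimension $4$. Its
Lagrangian planes form a smooth irreducible projective threefold
$\LG$. We view elements of $S^2V$ as symmetric maps $V^*\to V$ and put
\[
\tZ=\{(B,U)\in S^2V\times\LG \mid B\in S^2U\}.
\]
This is a vector bundle of rank $3$ over $\LG$. Its image in $S^2V$ is
the closed irreducible subvariety
\[
Z=\{B\in S^2V\mid \Bild B\text{ is isotropic}\},
\]
taken with its reduced structure. It contains the Veronese cone
$Z'=\{u^2\mid u\in V\}$ of tensors of rank $\leq1$. The projection
$\sigma:\tZ\to Z$ is an isomorphism over $Z\setminus Z'$, with inverse
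$B\mapsto(B,\Bild B)$. The next statement is
\cite[Th\'eor\`eme~2.1]{LS}; see also \cite[Remark~5.4]{KL}.

\begin{theorem}\label{th:model}---
The singular locus of $Z$ is $Z'$, and $\sigma$ is the blow-up of $Z$
along the reduced subscheme $Z'$.
\end{theorem}

\begin{proof}
Outside $Z'$ the variety $Z$ is smooth of dimension $6$. Let
$u\neq0$. Every $w\in u^\perp$ lies in a Lagrangian plane $U$
containing $u$, and $S^2U$ is a linear subspace of $Z$ through $u^2$.
So $T_{u^2}Z$ contains all these $w^2$, and hence the
six-dimensional space $S^2(u^\perp)$. It also contains
$T_{u^2}Z'=uV$, which is not contained in $S^2(u^\perp)$. Thus $Z$ is
singular along $Z'\setminus\{0\}$, and so along its closure $Z'$.

The ideal of the Veronese cone is generated by the $2\times2$ minors
of $B$, that is, by the entries of $\Lambda^2B$. The blow-up is
therefore the closure of the graph of
\[
Z\setminus Z'\longrightarrow\IP(S^2\Lambda^2V),\qquad
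B\longmapsto[\Lambda^2B],
\]
where $\IP$ denotes the space of lines. If $B=u_1^2+u_2^2$, then
$\Lambda^2B=(u_1\wedge u_2)^2$. So this map is
$B\mapsto\Bild B\in\LG$, followed by the Pl\"ucker and Veronese
embeddings. These are closed embeddings, and we may take the closure
of the graph in $Z\times\LG$ instead. There the graph is a dense open
subset of the closed subvariety $\tZ$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two quadratic maps and their rigidity}\label{sec:rigidity}

We consider a reductive group $G$, a torus $T\subset G$ and an
equivariant quadratic map $\mu:N\to W$ between representations of $G$,
in the following two cases.
\begin{enumerate}
\item[(a)] $G=T=\IC^*$ acts on $N=\IC^8\oplus\IC^2\oplus\IC^2$ with
weights $0,1,-1$ and trivially on $W=\IC$, and
$\mu(z,x,y)=x_1y_1+x_2y_2$.
\item[(b)] $G=\mathrm{PGL}_2$ acts by conjugation on
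$N=\Liegl_2^{\oplus4}$ and $W=\Liesl_2$, the torus $T$ is the diagonal
one, and $\mu(A_1,\dots,A_4)=[A_1,A_2]+[A_3,A_4]$.
\end{enumerate}
In case (b) let $z_i$ be the trace of $A_i$ and $a_i\in W$ its
traceless part. We identify the Lie algebra $W$ with $\IC^3$, equipped
with the vector product. Then $G=\mathrm{SO}_3$,
$N=\IC^4\oplus W^{\oplus4}$ and
\[
\mu=a_1\times a_2+a_3\times a_4.
\]

Let $P=\IC[N]$, let $\hP$ be its completion at the origin, and let
$\gothm\subset\hP$ be the maximal ideal. Polynomial and formal maps
$N\to W$ are the elements of $P\otimes W$ and $\hP\otimes W$. The
differential of $\mu$ defines a $P$-linear equivariant map of degree
one,
\[
d\mu:P\otimes N\longrightarrow P\otimes W,\qquad
d\mu(\xi)(e)=d\mu_e(\xi(e)).
\]
Finally, let $N^T$ be the subspace fixed by $T$ and let $D\subset N$
be the closure of $G\cdot N^T$. In case (a), $D=\{x=y=0\}$ has
dimension $8$. In case (b), a point lies in $G\cdot N^T$ when all the
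$a_i$ are multiples of one diagonalisable element of $W$. Such
elements are dense in $W$. Hence $D$ is the locus where the
$3\times4$ matrix $(a_1,\dots,a_4)$ has rank $\leq1$, and it has
dimension $4+6=10$.

\begin{lemma}\label{lem:cramer}---
Every polynomial map $N\to W$ that vanishes on $D$ lies in the image
of $d\mu$.
\end{lemma}

\begin{proof}
In case (a) the ideal of $D$ is generated by $x_1,x_2,y_1,y_2$, and
these are partial derivatives of $\mu$.

In case (b) the image of $d\mu$ consists of all sums
$\sum_i a_i\times\eta_i$ with $\eta_i\in P\otimes W$. The ideal of the
matrices of rank $\leq 1$ is generated by the $2\times2$ minors, that
is, by the functions $\det(a_i,a_j,u)$ with $u\in W$. So it suffices
to treat the maps $\det(a_i,a_j,u)\,w$ with $u,w\in W$. Cramer's rule
reads
\begin{equation}\label{eq:cramer}
\det(a_i,a_j,u)\,w=(w\cdot u)\,a_i\times a_j
+(w\cdot a_i)\,a_j\times u-(w\cdot a_j)\,a_i\times u.
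\end{equation}
(Both sides have the same scalar products with $a_i$, $a_j$ and $u$,
and three general vectors form a basis.) Each term on the right has
the required form.
\end{proof}

\begin{theorem}\label{th:morse}---
Let $f=\mu+f_3+f_4+\dots$ be an equivariant formal map $N\to W$, with
$f_n$ homogeneous of degree $n$. If $f$ vanishes on $N^T$, there is an
equivariant formal automorphism $\varphi$ of $(N,0)$ such that
$f\circ\varphi=\mu$.
\end{theorem}

\begin{proof}
Suppose that $f=\mu+f_n+f_{n+1}+\dots$ for some $n\geq3$. The
polynomial map $f_n$ is equivariant and vanishes on the linear
subspace $N^T$, so it vanishes on $D$. By the lemma, $f_n=d\mu(\xi)$
for some $\xi\in P\otimes N$. Taking a homogeneous component and
applying the Reynolds operator of $G$, we may assume that $\xi$ is
homogeneous of degree $n-1\geq2$ and equivariant. Then
$\varphi_n=\id-\xi$ is an equivariant formal automorphism. Since
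$2(n-1)\geq n+1$, we have
\[
f\circ\varphi_n\equiv\mu-d\mu(\xi)+f_n=\mu \pmod{\gothm^{n+1}}.
\]
Being equivariant, $\varphi_n$ maps $N^T$ into itself. Hence
$f\circ\varphi_n$ again vanishes on $N^T$, and we can repeat the step
with $n+1$ in place of $n$. As $\varphi_n\equiv\id$ modulo
$\gothm^{n-1}$, the compositions
$\varphi_3\circ\varphi_4\circ\dots\circ\varphi_n$ converge
$\gothm$-adically to the desired $\varphi$.
\end{proof}

It remains to compute the quotients of the two null-fibres.

\begin{proposition}\label{prop:quotient}---
The scheme $\mu^{-1}(0)\GIT G$ is isomorphic to
$\IC^8\times(\IC^2/{\pm1})$ in case {\rm(a)} and to $\IC^4\times Z$ in
case {\rm(b)}, by isomorphisms that preserve the origins.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cramer}, $\mu$ is a submersion outside $D$. Every
component of $\mu^{-1}(0)$ has dimension at least $\dim N-\dim W$,
which is $11$ in case (a) and $13$ in case (b). So no component lies
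in $D$. Hence $\mu^{-1}(0)$ is a generically smooth complete
intersection, and is therefore reduced. Its quotient is reduced too,
so generators of the ring of invariants identify it with the
set-theoretic image of $\mu^{-1}(0)$, a closed subvariety of an affine
space.

In case (a) the invariants are generated by $z$ and the entries of the
matrix $(x_iy_j)$. On $\mu^{-1}(0)$ this matrix runs through all
$2\times2$ matrices with zero trace and determinant. They form the
quadric cone $\IC^2/{\pm1}$.

In case (b) choose a basis $v_1,\dots,v_4$ of $V$ in which
$\omega=v_1^*\wedge v_2^*+v_3^*\wedge v_4^*$, and define $a:W\to V$ by
$a(w)=\sum_i(a_i\cdot w)v_i$. Then
\[
\omega(a(w),a(w'))=(a_1\times a_2+a_3\times a_4)\cdot(w\times w').
\]
So $\mu$ vanishes exactly when $a$ has isotropic image, and in that
case $a$ has rank $\leq2$. By the first fundamental theorem for
$\mathrm{SO}_3$ \cite{Weyl}, the invariants are generated by $z$, the
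scalar products $a_i\cdot a_j$ and the determinants
$\det(a_i,a_j,a_k)$. The determinants vanish on $\mu^{-1}(0)$. The
scalar products are the entries of $aa^t\in S^2V$, which lies in $Z$
because its image is contained in that of $a$. Conversely, every
$B\in Z$ can be written as $u_1^2+u_2^2$ with $u_1,u_2$ in a
Lagrangian plane. Then $B=aa^t$ for the map $a$ that sends the
standard basis of $W$ to $u_1,u_2,0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The germs of the moduli space}\label{sec:local}

Let $E$ be a polystable sheaf with Mukai vector $2v$. The reductive
group $G=\Aut(E)/\IC^*$ acts by conjugation on $N=\Ext^1(E,E)$ and on
the kernel $W=\Ext^2(E,E)_0$ of the trace map. Define $\hP$ and
$\gothm$ as before. We start from the usual local description of a
moduli space of sheaves (cf.\ \cite[2.5--2.6]{KLS}). It says nothing
about the terms of order $\geq3$; its proof is recalled in the
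appendix.

\begin{proposition}\label{prop:kuranishi}---
There is an equivariant formal map $f:N\to W$ of the form
$f(e)=e\cup e+(\text{terms of order}\geq3)$ such that the ideal
$\gotha\subset\gothm^2$ generated by its components has the following
properties.
\begin{enumerate}
\item $\hP/\gotha$ is the base of a versal formal deformation $\ke$ of
$E$. The action of $\Aut(E)$ on the base lifts to an algebraic action
on $\ke$ that extends the tautological action on $E$.
\item $\widehat\ko_{M,[E]}\cong(\hP/\gotha)^G$.
\end{enumerate}
\end{proposition}

Versality will be used in the following form. Let $C'\to C$ be a
surjection of local Artin algebras. A homomorphism $\hP/\gotha\to C$
lifts to $C'$ whenever the deformation that it induces over $C$
extends to $C'$.

Now let $E=F_1\oplus F_2$, with $F_i$ stable of Mukai vector $v$, and
let $T\cong\IC^*$ be the group of automorphisms
$\mathrm{diag}(\lambda,1)$. It embeds in $G$. By stability, Serre
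duality and Riemann--Roch, $\Ext^1(F_i,F_i)$ has dimension $4$, the
trace identifies $\Ext^2(F_i,F_i)$ with $\IC$, and the cup product is
a symplectic form on $\Ext^1(F_i,F_i)$. In particular
$\Ext^2(F_i,F_i)_0=0$, so the deformations of $F_i$ are unobstructed
\cite{Mukai}. The data $G,T,N,W$ and $\mu(e)=e\cup e$ are exactly
those of Section \ref{sec:rigidity}:
\begin{enumerate}
\item[(a)] Suppose that $F_1\not\cong F_2$. Then $G=T$ and
$\Ext^2(F_i,F_j)=0$ for $i\neq j$, so $W$ projects isomorphically onto
$\Ext^2(F_1,F_1)=\IC$. The weight spaces of $N$ are
$\Ext^1(F_1,F_1)\oplus\Ext^1(F_2,F_2)$, $\Ext^1(F_2,F_1)$ and
$\Ext^1(F_1,F_2)$, of dimensions $8,2,2$. The map $\mu$ is the Serre
duality pairing between the last two.
\item[(b)] Suppose that $F_1=F_2=F$ and put $V=\Ext^1(F,F)$. Then
$G=\mathrm{PGL}_2$, $N=\Liegl_2\otimes V$ and $W=\Liesl_2$. In a
symplectic basis of $V$, the square of $e=\sum_i A_i\otimes v_i$ is
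$\sum_{i,j}\omega(v_i,v_j)A_iA_j=[A_1,A_2]+[A_3,A_4]$.
\end{enumerate}

\begin{lemma}\label{lem:diagonal}---
Every map $f$ as in Proposition \ref{prop:kuranishi} vanishes on
$N^T$.
\end{lemma}

\begin{proof}
Let $(C,\gothn)$ be the completion of $\IC[N^T]$ at the origin and let
$r:\hP\to C$ be the restriction. We show by induction that
$r(\gotha)\subset\gothn^k$ for all $k\geq2$. For $k=2$ this holds
because $\gotha\subset\gothm^2$.

If it holds for $k$, then $r$ induces a homomorphism
$\hP/\gotha\to C/\gothn^k$, which is $T$-equivariant for the trivial
action on the target. The induced deformation of $E$ is therefore the
direct sum of its weight subsheaves. They are flat, being direct
summands of a flat sheaf. Those of weights $1$ and $0$ are
deformations of $F_1$ and $F_2$, and the others vanish by Nakayama's
lemma. Since $F_1$ and $F_2$ are unobstructed, the deformation extends
to $C/\gothn^{k+1}$. By versality there is a homomorphism
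$r':\hP\to C/\gothn^{k+1}$ that kills $\gotha$ and agrees with $r$
modulo $\gothn^k$. On products of two elements of $\gothm$, the maps
$r$ and $r'$ then agree modulo $\gothn^{k+1}$. As
$\gotha\subset\gothm^2$, we obtain $r(\gotha)\subset\gothn^{k+1}$.
\end{proof}

\begin{theorem}\label{th:germs}---
There are isomorphisms of analytic germs
\[
(M,[F_1\oplus F_2])\cong
\begin{cases}
(\IC^8\times(\IC^2/{\pm1}),0)&\text{if }F_1\not\cong F_2,\\
(\IC^4\times Z,0)&\text{if }F_1\cong F_2.
\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:diagonal} and Theorem \ref{th:morse}, an equivariant
automorphism of $\hP$ carries $\gotha$ to the ideal $(\mu)$ generated
by the components of $\mu$. Taking invariants of a reductive group
commutes with completion at a fixed point, so
\[
\widehat\ko_{M,[E]}\cong(\hP/\gotha)^G\cong(\hP/(\mu))^G
\cong\widehat\ko_{\mu^{-1}(0)\GIT G,\,0}.
\]
Analytic germs with isomorphic completed local rings are isomorphic
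\cite[Cor.~1.6]{Artin}. Now apply Proposition \ref{prop:quotient}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The extension of the symplectic form}\label{sec:form}

At the generic singular points we use the computation familiar from
the Hilbert square of a surface \cite{B}. Let $Y$ be a ball around the
origin in $\IC^8\times\IC^2$, with coordinates $(z,s,t)$, and let
$\iota(z,s,t)=(z,-s,-t)$.

\begin{lemma}\label{lem:A1}---
The blow-up of $Y/\iota$ along its reduced singular locus is smooth,
with fibres of dimension $\leq1$. Every symplectic form on the smooth
locus of $Y/\iota$ extends to a symplectic form on the blow-up.
\end{lemma}

\begin{proof}
The centre has ideal $(s^2,st,t^2)$. The blow-up is covered by a chart
with coordinates $z$, $p=s^2$, $q=t/s$ and by the chart obtained by
exchanging $s$ and $t$. This proves the first assertion.

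The pull-back of the form to $Y\setminus\{s=t=0\}$ extends, by
Hartogs' theorem, to an $\iota$-invariant form $\Omega$ on $Y$. Write
$\Omega^5=h\,dz\wedge ds\wedge dt$, where
$dz=dz_1\wedge\dots\wedge dz_8$. The function $h$ has no zeros outside
a subset of codimension $2$, hence none at all. Substituting $t=sq$
gives a holomorphic form in $(z,s,q)$ that is invariant under
$s\mapsto-s$. Write it as $\alpha+ds\wedge\beta$, where $\alpha$ and
$\beta$ do not involve $ds$. Then $\alpha$ is even and $\beta$ is odd
in $s$, so the form is holomorphic in $(z,p,q)$. It is closed by
continuity, and its fifth power $\frac12h\,dz\wedge dp\wedge dq$
vanishes nowhere.
\end{proof}

\noindent{\sl End of the proof of Theorem} \ref{th:main}:
By Mukai's theorem \cite{Mukai}, \cite[Ch.~10]{HL}, the stable locus
of $M_w$ is smooth of dimension $\langle w,w\rangle+2$ and symplectic.
For $w=2v$ this dimension is $10$. At all other points of $M$ the germ
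is given by Theorem \ref{th:germs}. Thus $M$ is reduced, and its
smooth locus is exactly the stable locus.

Blowing up the reduced singular locus commutes with analytification
and with taking the product with a smooth space. So $\tM$ is smooth of
dimension $10$, by Theorem \ref{th:model} and Lemma \ref{lem:A1}.

Let $\Delta\subset M$ be the set of points $[F\oplus F]$. Over these
points the fibre of $\pi$ is the threefold $\LG$, and all other fibres
have dimension $\leq1$. In particular $\Delta$ is closed. It is the
image of the four-dimensional stable locus of $M_v$, so
$\pi^{-1}(\Delta)$ has codimension at least $3$ in $\tM$. By Lemma
\ref{lem:A1}, Mukai's form extends to a symplectic form on
$\tM\setminus\pi^{-1}(\Delta)$; the local extensions glue because they
are unique. By Hartogs' theorem it extends further to a closed
holomorphic form on $\tM$. The zero locus of its fifth power is a
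divisor contained in $\pi^{-1}(\Delta)$, and is therefore empty. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}
\section{Appendix: The equations of the slice}

We recall the standard derivation of Proposition \ref{prop:kuranishi}
from two general facts.

\emph{The slice} (\cite{Luna}, \cite[1.2.1, 1.2.3, 1.4.16]{OG1}). The
scheme $M$ is a quotient of an open subscheme of a Quot scheme. A Luna
slice at a point representing $E$ is an affine $G$-scheme $S$ with a
fixed point $s_0$, such that $S\GIT G\to M$ is \'etale. The universal
quotient restricts to an $\Aut(E)$-linearised family $\ke$ over $S$,
whose fibre at $s_0$ is $E$ with the tautological action. This family
is versal at $s_0$, and its Kodaira--Spencer map $T_{s_0}S\to N$ is an
equivariant isomorphism.

\emph{Obstructions} (\cite{Mukai,Artamkin}, \cite[2.A, 4.5]{HL}). Let
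$C'\to C$ be a surjection of local Artin algebras whose kernel $J$ is
killed by the maximal ideal. A deformation of $E$ over $C$ has an
obstruction class in $\Ext^2(E,E)_0\otimes J$, which vanishes if and
only if the deformation extends to $C'$. The class is natural with
respect to morphisms of such surjections and isomorphisms of sheaves.
For the universal first order deformation and
$\hP/\gothm^3\to\hP/\gothm^2$, it is the quadratic map
$e\mapsto e\cup e$, up to a non-zero constant that depends on
conventions.

\begin{proof}[Proof of Proposition \ref{prop:kuranishi}]
Since $G$ is reductive, the cotangent space $N^*$ lifts equivariantly
to the ideal of $s_0$ in $\IC[S]$. This gives an equivariant
isomorphism $\widehat\ko_{S,s_0}\cong\hP/\gotha$ for some invariant
ideal $\gotha\subset\gothm^2$. Properties (1) and (2) follow from
those of the slice. It remains to find generators of $\gotha$.

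By the Artin--Rees lemma, $\gotha\cap\gothm^n\subset\gothm\gotha$ for
some $n\geq3$. Then the kernel of
\[
C'=\hP/(\gothm\gotha+\gothm^n)\longrightarrow C=\hP/(\gotha+\gothm^n)
\]
is $J=\gotha/\gothm\gotha$. The obstruction to extending $\ke$ from
$C$ to $C'$ is a linear map $\ob:W^*\to J$, equivariant by naturality.
It is surjective. Indeed, $\ke$ extends to $C''=C'/\Bild(\ob)$, so by
versality there is a homomorphism $\hP\to C''$ that kills $\gotha$ and
lifts the projection to $C$. It agrees with the projection
$\hP\to C''$ on $\gothm^2$, because $\gothm J=0$. Hence that
projection kills $\gotha$ too, which means that $\Bild(\ob)=J$.

By reductivity, $\ob$ lifts step by step to an equivariant map
\[
f:W^*\longrightarrow\varprojlim_k\,\gotha/\gothm^k\gotha=\gotha,
\]
which we view as a formal map $N\to W$. Its components generate
$\gotha$ by Nakayama's lemma. Finally, $C'\to C$ maps to
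$\hP/\gothm^3\to\hP/\gothm^2$. By naturality, the quadratic part of
$f$ is $e\cup e$ after rescaling $f$ by a non-zero constant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
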